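\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newenvironment{restate}[1]{\begin{trivlist}\item[\hskip
\labelsep{\bf Theorem \ref{#1}.}]\it}{\end{trivlist}}

\title{Linkless Graphs on Surfaces in the 3-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how large the genus of a surface in $S^3$ must be in order to contain a
linkless embedding of a given graph. We prove that every flat embedding of a
connected graph of Euler genus $k$ lies on a Heegaard surface of genus at most
$k$. The case $k=0$ is a theorem of Wu. In particular, a connected linklessly
embeddable graph of genus $g$ embeds linklessly on the standard surface of genus
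$2g$, and we show that $2g$ is best possible for every $g$. This disproves Hall's
conjecture that every linklessly embeddable toroidal graph embeds linklessly on
the standard torus. We also give a counterexample with ten vertices, the least
possible number.
\end{abstract}

\section{Introduction}

A closed surface in $S^3$ is orientable and divides $S^3$ into two sides. If both
sides are handlebodies, it is called a \textit{Heegaard surface}. By a theorem of
Waldhausen \cite{waldhausen}, there is only one Heegaard surface of each genus up
to isotopy, so we also call it the \textit{standard} surface of that genus. Any
graph of genus $g$ can be drawn on the standard surface of genus $g$, but the
drawing may contain links. For example, two disjoint $(p,q)$-curves on the
standard torus have linking number $\pm pq$.

There is a weak way and a strong way to require that a spatial graph have no
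links.

\begin{defn}\label{defn:linkless}
An embedding of a graph in $S^3$ is \textit{linkless} if every two disjoint
cycles have even linking number.
\end{defn}

\begin{defn}\label{defn:flat}
An embedding of a graph in $S^3$ is \textit{flat} if every cycle bounds an
embedded disc whose interior is disjoint from the graph.
\end{defn}

In a flat embedding, all knots and links are trivial. Our lower bounds use
Definition \ref{defn:linkless} and our upper bound uses Definition
\ref{defn:flat}, so both apply to any intermediate notion.

Conway and Gordon \cite{conway} and Sachs \cite{sachs} showed that $K_6$ has no
linkless embedding. Robertson, Seymour, and Thomas \cite{rst93,rst95}
characterized the graphs that do have one, and proved that all of them have flat
embeddings. Wu \cite{wu} proved that a flat embedding of a planar graph lies on a
sphere (see also Scharlemann and Thompson \cite{scharlemann}).

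Less is known for other surfaces. A lemma of B\"ohme \cite{bohme} says that in a
flat embedding, cycles whose pairwise intersections are connected or empty bound
discs with interiors disjoint from each other and from the graph. If the faces of
an abstract surface embedding are bounded by such cycles, these discs rebuild the
surface inside $S^3$. The lemma does not apply when two faces meet more than once.
Hall \cite{hall} considered the torus, and conjectured that every linklessly
embeddable toroidal graph has an embedding on the standard torus with no
non-trivial link. With the help of a computer, he verified this for all graphs
with at most nine vertices.

We settle Hall's conjecture, together with the corresponding question in every
genus. Recall that the Euler genus of a closed surface $\Sigma$, orientable or
not, is $2-\chi(\Sigma)$.

\begin{thm}\label{thm:upper}
Let $G$ be a connected graph that embeds in a closed surface of Euler genus $k$.
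Then every flat embedding of $G$ in $S^3$ lies on a Heegaard surface of genus at
most $k$.
\end{thm}

Thus each handle of the abstract surface costs at most two handles in $S^3$, and
each crosscap costs at most one. The second fact has a consequence for abstract
graphs.

\begin{cor}\label{cor:genus}
The orientable genus of a connected linklessly embeddable graph is at most its
Euler genus.
\end{cor}

No bound of this kind holds for all graphs, since there are projective planar
graphs of arbitrarily large orientable genus \cite{auslander}. The next two
theorems show that the doubling of handles cannot be avoided.

\begin{thm}\label{thm:ten}
There is a 5-connected, linklessly embeddable, toroidal graph on ten vertices
that has no linkless embedding on any torus in $S^3$.
\end{thm}

\begin{thm}\label{thm:sharp}
For every $g\geq 1$, there is a connected linklessly embeddable graph of genus
$g$ that has no linkless embedding on any closed surface of genus less than $2g$
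in $S^3$.
\end{thm}

\section{Definitions and Notation}

We work in the piecewise linear category. Graphs are finite and simple, and closed
surfaces are connected unless we say otherwise. All homology groups, ranks,
intersection numbers, and linking numbers are taken over
$\mathbb{Z}/2\mathbb{Z}$.

\begin{defn}
The \textit{genus} of a connected graph $G$ is the least genus of a closed
orientable surface in which $G$ embeds. The \textit{Euler genus} of $G$ is the
least Euler genus of any closed surface in which $G$ embeds.
\end{defn}

For a connected graph $G=(V,E)$, we identify $H_1(G)$ with the space of edge sets
in which every vertex has even degree. Its dimension is
\begin{equation*}
\beta=|E|-|V|+1.
\end{equation*}
When an embedding has been fixed, we use the same name for a subgraph and for its
image.

\begin{defn}
A graph $G$ is \textit{apex} if $G-v$ is planar for some vertex $v$.
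\end{defn}

Every apex graph is linklessly embeddable. To see this, draw $G-v$ in a horizontal
plane, and join $v$ to its neighbors by straight segments from above. Of any two
disjoint cycles, one lies in the plane and bounds a disc below it.

We use two results of Robertson, Seymour, and Thomas. They are stated as (1.2) and
(1.3) in \cite{rst93} and proved in \cite{rst95}.

\begin{prop}[N. Robertson, P. Seymour, and R. Thomas, 1995]\label{prop:rst}
A graph has a linkless embedding if and only if it has a flat embedding. If
$G\subset S^3$ is flat, then $\pi_1(S^3\setminus G)$ is free.
\end{prop}

We also need the following classical facts, for which we refer to \cite{hempel}.
A ball counts as a handlebody.

\begin{prop}\label{prop:handlebody}
\mbox{}
\begin{enumerate}
\item A compact connected 3-manifold in $S^3$ with connected, non-empty boundary
and free fundamental group is a handlebody.
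\item Let $X$ be a handlebody. Disjoint simple closed curves on $\partial X$ that
are null-homotopic in $X$ bound disjoint properly embedded discs in $X$. Cutting
$X$ along these discs gives a disjoint union of handlebodies.
\end{enumerate}
\end{prop}

Finally, a finite family of closed curves on a surface is in \textit{general
position} if its only multiple points are finitely many transverse double points,
called \textit{crossings}. To \textit{smooth} a crossing is to reconnect its four
ends in one of the two ways that remove the double point.

\section{Flat Graphs on Standard Surfaces}

In this section we prove Theorem \ref{thm:upper}. The faces of an abstract
embedding give curves on the boundary of a neighborhood of the spatial graph. We
remove the crossings of these curves, and then span the resulting curves by discs.
The curves change in the process, but the rank of their classes in $H_1(G)$ never
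drops. This rank, which also appears in Mac Lane's planarity criterion
\cite{maclane}, controls the genus.

Fix a flat embedding of a connected graph $G=(V,E)$ with at least one edge. Let
$N$ be a regular neighborhood of $G$, and let $X$ be the closure of
$S^3\setminus N$. By Propositions \ref{prop:rst} and \ref{prop:handlebody}, $X$ is
a handlebody.

Write $N$ as the union of a ball $B_v$ for each vertex $v$ and a tube
$D^2\times[0,1]$ for each edge $e$, attached to the balls along its two
\textit{end discs}. The graph meets each tube in its core. It meets $B_v$ in the
cone from $v$ over the centers of the end discs on $\partial B_v$. Put
$S_v=B_v\cap\partial X$. The tube of $e$ contains the \textit{band}
$[-1,1]\times[0,1]$, which meets each end disc in a diameter. We call the two arcs
$\{\pm1\}\times[0,1]$ on $\partial X$ the \textit{rails} of $e$.

\begin{defn}
A \textit{system} is a finite family $\Gamma$ of closed curves in general position
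on $\partial X$ such that:
\begin{enumerate}
\item each curve is null-homotopic in $X$;
\item each rail is traversed exactly once by the family, and the rest of the
family lies in the interiors of the surfaces $S_v$.
\end{enumerate}
The class $[\gamma]\in H_1(N)=H_1(G)$ of a curve $\gamma\in\Gamma$ is the set of
edges having exactly one rail in $\gamma$. The \textit{rank} of $\Gamma$ is the
dimension of the span of these classes.
\end{defn}

\begin{lem}\label{lem:start}
If $G$ embeds in a closed surface of Euler genus $k$, then there is a system of
rank at least $\beta-k$.
\end{lem}

\begin{proof}
Take a regular neighborhood of $G$ in the given surface and cap its boundary
circles with discs. This gives a cellular embedding of Euler genus $k'\leq k$. It
has $2-k'-|V|+|E|$ faces, and the only relation among their mod 2 boundaries is
that the sum of all of them is zero. So these boundaries span a subspace of
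$H_1(G)$ of dimension $\beta-k'$. Write each of them as a union of edge-disjoint
cycles. We obtain a list of cycles, of rank at least $\beta-k$, in which every edge
occurs either twice or not at all.

Let $C$ be a cycle on the list. It bounds a disc whose interior misses $G$. Pushing
$C$ slightly into this disc gives a curve in $N\setminus G$ that is null-homotopic
in $S^3\setminus G$. This curve passes once through the tube of each edge of $C$,
and through no other tube. Project it away from $G$ onto $\partial X$. Since $X$ is
a deformation retract of $S^3\setminus G$, the projected curve is null-homotopic in
$X$. By a homotopy on $\partial X$, which moves any twisting into the surfaces
$S_v$, we can make it follow whichever rail we choose in each of its tubes. For an
edge that occurs twice on the list, we choose a different rail for each occurrence.

For an edge that does not occur, we add a curve that runs out along one rail and
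back along the other, and bounds a disc in $\partial X$. A small perturbation inside
the surfaces $S_v$ now gives the required system.
\end{proof}

The next lemma is a cut-and-paste argument in the manner of Papakyriakopoulos
\cite{papa}, carried out in a planar covering surface as in Maskit \cite{maskit}.
We must choose the cuts so that no arc is lost or duplicated and the rank does not
drop.

\begin{lem}\label{lem:smooth}
If there is a system of rank $r$, then there is a system with no crossings and rank
at least $r$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a system with a crossing. We will smooth one or two crossings so
that all curves remain null-homotopic in $X$ and the rank does not decrease.
Smoothing does not affect the rails, so the lemma then follows by induction.

The universal cover $\widetilde X$ of the handlebody $X$ is a union of balls, glued
along discs in the pattern of a tree. The union of the balls of a finite subtree is
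again a ball. Hence every compact subset of $\partial\widetilde X$ has a
neighborhood in $\partial\widetilde X$ that embeds in $S^2$, and we may apply the
Jordan curve theorem there. Each curve of $\Gamma$ is null-homotopic in $X$, so its
lifts to $\partial\widetilde X$ are closed curves.

\medskip
\noindent\textbf{Case 1:} Some $\gamma\in\Gamma$ has a lift that is not simple.

A double point of the lift divides it into two closed loops. Smooth the
corresponding crossing of $\gamma$ so as to separate their projections. We get two
curves that are null-homotopic in $X$, and whose classes add up to $[\gamma]$. The
rank does not decrease.

\medskip
\noindent\textbf{Case 2:} All lifts are simple, but some $\gamma\in\Gamma$ crosses
itself.

Let $\tilde\gamma$ be a lift of $\gamma$. There is a deck transformation
$\tau\neq1$ such that $\tau\tilde\gamma$ meets $\tilde\gamma$, and by compactness
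there are only finitely many such $\tau$. The group $\pi_1(X)$ is free, so
$\tau,\tau^2,\tau^4,\dots$ are distinct and non-trivial. Replacing $\tau$ by one of
these, we may assume that $\tau\tilde\gamma$ meets $\tilde\gamma$ but
$\tau^2\tilde\gamma$ does not. Then $\tau\tilde\gamma$ and $\tau^{-1}\tilde\gamma$
are disjoint.

Regard these three lifts as curves in $S^2$. The curve $\tau^{-1}\tilde\gamma$ lies
on one side of $\tau\tilde\gamma$. Since $\tilde\gamma$ crosses $\tau\tilde\gamma$
transversely, it has a subarc $\tilde\alpha$ whose interior lies on the other side
and whose ends $p\neq q$ lie on $\tau\tilde\gamma$. In particular, $\tilde\alpha$
misses $\tau^{-1}\tilde\gamma$. The points $\tau^{-1}p$ and $\tau^{-1}q$ lie on
$\tilde\gamma\cap\tau^{-1}\tilde\gamma$. They therefore bound a subarc
$\tilde\delta$ of $\tilde\gamma$ that is disjoint from $\tilde\alpha$.

The four ends of $\tilde\alpha$ and $\tilde\delta$ are distinct, and $\gamma$ has
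only double points. So $p$ and $q$ project to two different crossings $\bar p$ and
$\bar q$. The projections $\alpha$ and $\delta$ of the two subarcs are paths from
$\bar p$ to $\bar q$. They are homotopic in $X$ relative to their ends, because
$\tilde\alpha$ and $\tau\tilde\delta$ both run from $p$ to $q$. Write
$\gamma=\alpha\,\rho\,\delta^{\pm1}\sigma$ as a product of paths, and replace it by
\begin{equation*}
\gamma'=\delta\,\rho\,\alpha^{\pm1}\sigma .
\end{equation*}
This smooths $\bar p$ and $\bar q$. The curve $\gamma'$ is homotopic to $\gamma$ in
$X$, and $[\gamma']=[\gamma]$ since the two curves use the same rails.

\medskip
\noindent\textbf{Case 3:} All curves of $\Gamma$ are simple.

Then two curves $\gamma_1$ and $\gamma_2$ cross. Choose lifts that cross at a point
$p$. By the Jordan curve theorem, they cross at a second point $q$. Since $\gamma_1$
is simple, $p$ and $q$ project to different crossings. These crossings divide
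$\gamma_1$ into arcs $\alpha_1,\alpha_2$ and divide $\gamma_2$ into arcs
$\delta_1,\delta_2$. All four arcs lift to paths from $p$ to $q$, so every loop
$\alpha_i\delta_j^{-1}$ is null-homotopic in $X$. By smoothing both crossings, we may
replace $\{\gamma_1,\gamma_2\}$ by either of the pairs
\begin{equation*}
\{\alpha_1\delta_1^{-1},\ \alpha_2\delta_2^{-1}\}
\qquad\text{or}\qquad
\{\alpha_2\delta_1^{-1},\ \alpha_1\delta_2^{-1}\}.
\end{equation*}

Let $a=[\gamma_1]$, $b=[\gamma_2]$, and $x=[\alpha_1\delta_1^{-1}]$. The two new
pairs have classes $\{x,\,x+a+b\}$ and $\{x+a,\,x+b\}$. Let $U$ be the span of $a+b$
and the classes of all the other curves of $\Gamma$. The old system spans
$U+\langle a\rangle$, and the two new systems span $U+\langle x\rangle$ and
$U+\langle x+a\rangle$. If $a\in U$, either choice will do. If $a\notin U$, then at
least one of $x$ and $x+a$ is not in $U$, and the corresponding choice preserves the
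rank.
\end{proof}

\begin{lem}\label{lem:surface}
If there is a system of rank $r$ with no crossings, then $G$ lies on a Heegaard
surface of genus at most $\beta-r$.
\end{lem}

\begin{proof}
Discard the curves that contain no rail. Their classes are zero, so the rank is
unchanged. By Proposition \ref{prop:handlebody}, the $f$ remaining curves bound
disjoint discs in $X$. Let $R_0$ be the union of these discs.

On each sphere $\partial B_v$, the arcs of $\partial R_0\cap S_v$ and the ends of the
bands form $c_v\geq1$ disjoint circles, which we call \textit{vertex circles}. Put
$t=\sum_v(c_v-1)$. The union of $R_0$ and the bands is a surface bounded by the vertex
circles. Capping each vertex circle with an abstract disc gives a closed surface
$\widehat\Sigma$, which may be disconnected. If it has $c$ components, then
\begin{equation}\label{eq:euler}
|V|+t-|E|+f=\chi(\widehat\Sigma)\leq 2c.
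\end{equation}
The classes of a set of curves add up to zero exactly when the set contains both rails
or neither rail of every edge. This happens exactly when the set consists of all the
curves in some union of components of $\widehat\Sigma$. The space of relations
therefore has dimension $c$, and
\begin{equation}\label{eq:rank}
r=f-c.
\end{equation}

Next we merge the vertex circles at each vertex. Starting with $R=R_0$, we modify a
properly embedded surface $R\subset X$, keeping the property that $X$ cut along $R$ is
a disjoint union of handlebodies. Suppose that $\partial B_v$ contains more than one
vertex circle. Then two of them are joined by an arc in $\partial B_v$ whose interior
misses all the vertex circles. Each end disc meets the vertex circles only in a
diameter, so we can slide the arc off the end discs and into $S_v$. Attach a narrow
strip to $R$ along this arc, and push the interior of the resulting surface into the
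interior of $X$.

This joins two vertex circles into one and lowers $\chi(R)$ by one. The strip forms the
roof of a tunnel over the arc. Removing the tunnel from the piece of $X$ that contained
it does not change the homeomorphism type of that piece, because the tunnel runs along
its boundary. The tunnel itself is attached to the pieces at its two ends as a
1-handle. So $X$ cut along $R$ is still a disjoint union of handlebodies.

After $t$ steps, $\chi(R)=f-t$ and each $\partial B_v$ contains a single vertex circle.
The cone from $v$ over this circle is a disc that contains $G\cap B_v$. Let $\Sigma$ be
the union of $R$, the bands, and these cones. It is a closed surface containing $G$. It
is connected, because $G$ is connected and every component of $R$ contains a rail. By
\eqref{eq:euler} and \eqref{eq:rank},
\begin{equation*}
\chi(\Sigma)=|V|-|E|+f-t\ \geq\ 2(|V|-|E|+f-c)=2-2(\beta-r).
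\end{equation*}
Being embedded in $S^3$, the surface $\Sigma$ is orientable, and its genus is at most
$\beta-r$.

Finally, let $M$ be the closure of one side of $\Sigma$. Then $M\cap X$ is a disjoint
union of handlebodies. We recover $M$ from it by attaching one half of each tube, and
then one half of each ball $B_v$. Each of these halves is a ball attached along a single
disc, so $M$ is homeomorphic to $M\cap X$. Since $M$ is connected, it is a handlebody.
\end{proof}

\begin{restate}{thm:upper}
Let $G$ be a connected graph that embeds in a closed surface of Euler genus $k$. Then
every flat embedding of $G$ in $S^3$ lies on a Heegaard surface of genus at most $k$.
\end{restate}

\begin{proof}
We may assume that $G$ has an edge. By Lemmas \ref{lem:start} and \ref{lem:smooth}, there
is a system with no crossings and rank $r\geq\beta-k$. Now apply Lemma
\ref{lem:surface}.
\end{proof}

Corollary \ref{cor:genus} follows, since a linklessly embeddable graph has a flat
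embedding by Proposition \ref{prop:rst}.

\section{A Toroidal Graph With Ten Vertices}

We turn to lower bounds. We force a link by keeping track of the mod 2 homology classes
of cycles, a method also used by Bustamante et al.\ \cite{bustamante} for graphs in
$\mathbb{R}P^3$. Here the classes lie in the homology of a surface, and linking is
measured by its Seifert form.

Let $\Sigma\subset S^3$ be a closed surface of genus $h$, not necessarily standard, and
let $M$ be one of its sides. For $x,y\in H_1(\Sigma)$, put
\begin{equation*}
\theta(x,y)=lk(x,y^+),
\end{equation*}
where $y^+$ is $y$ pushed into the interior of $M$. We use three standard properties of
this bilinear form. If $x$ and $y$ are disjoint curves, then $\theta(x,y)=lk(x,y)$. In
general, $\theta(x,y)+\theta(y,x)$ is the intersection number of $x$ and $y$ on $\Sigma$.
Finally, $\theta$ has rank at most $h$, because $\theta(x,y)$ depends on $y$ only through
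the class of $y^+$ in $H_1(M)$, which has dimension $h$.

\begin{defn}
Let $m\geq3$. An \textit{$m$-spindle} consists of a cycle $Z$, called the \textit{rim},
two vertices $u,w$ not on $Z$, called the \textit{poles}, and paths $P_1,\dots,P_{2m}$.
The paths begin at distinct vertices $y_1,\dots,y_{2m}$, which occur in this cyclic order
on $Z$. The path $P_i$ ends at $u$ if $i$ is odd and at $w$ if $i$ is even. The interiors
of the paths are disjoint from each other, from the rim, and from the poles.
\end{defn}

\begin{lem}\label{lem:spindle}
Suppose that an $m$-spindle is linklessly embedded on a closed surface
$\Sigma\subset S^3$ of genus $h$. If the rim separates $\Sigma$ and both poles lie on the
same side of it, then $h\geq m-1$.
\end{lem}

\begin{proof}
Read indices modulo $2m$. Let $A_i$ be the cycle formed by $P_{i-1}$, $P_{i+1}$, and the
arc of $Z$ that runs from $y_{i-1}$ through $y_i$ to $y_{i+1}$. If $j-i$ is odd and
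$j\neq i\pm1$, then $A_i$ and $A_j$ are disjoint, and so
\begin{equation}\label{eq:zero}
\theta(A_i,A_j)=0.
\end{equation}
The sum of the cycles $A_j$ over all $j$ of one parity is $Z$, which is zero in
$H_1(\Sigma)$ because it separates. It follows from \eqref{eq:zero} that
$\theta(A_i,A_{i-1})=\theta(A_i,A_{i+1})$. Call this common value $\lambda_i$.

All the paths $P_j$ leave $Z$ on the same side. If we push the rim arc of $A_{i+1}$
slightly to that side, then the resulting curve meets $A_i$ exactly once, where it
crosses $P_{i+1}$. Hence
\begin{equation*}
\lambda_i+\lambda_{i+1}=\theta(A_i,A_{i+1})+\theta(A_{i+1},A_i)=1.
\end{equation*}
So $\lambda_i=1$ for all $i$ of one parity. Let $i$ range over that parity, and let $j$
range over the other. Then $\theta(A_i,A_j)=1$ exactly when $j=i\pm1$. This $m\times m$
matrix is the vertex-edge incidence matrix of an $m$-cycle, which has rank $m-1$. Since
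$\theta$ has rank at most $h$, we have $h\geq m-1$.
\end{proof}

On an abstract surface, the same configuration needs only half as many handles.

\begin{lem}\label{lem:polygon}
Let $g\geq1$ and $m=2g+1$. Let $H$ be a graph drawn in a disc, with distinct vertices
$t_1,\dots,t_{2m}$ on the boundary. Add two vertices $u$ and $w$, adjacent to each other
and to every $t_i$. The resulting graph embeds in the orientable surface of genus $g$.
\end{lem}

\begin{proof}
Identify the opposite sides of a regular $2m$-gon by translations. Corner $i$ is
identified with corners $i+m-1$ and $i+m+1$. Since $m$ is odd, the odd corners become one
point $u$ and the even corners become another point $w$. The quotient is orientable and
has Euler characteristic $2-m+1=2-2g$. Place the disc inside the polygon with one of the
vertices $t_i$ facing each side, and join that vertex to both ends of the side. Any one
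side serves as the edge $(u,w)$.
\end{proof}

Let $G_{10}$ be the following graph. It has a 6-cycle $Z=y_1y_2\dots y_6$, two vertices
$u$ and $w$ that are adjacent to every $y_i$, and two adjacent vertices $z_1$ and $z_2$.
The vertex $z_1$ is also adjacent to $y_1,y_2,y_3,y_4$, and $z_2$ is also adjacent to
$y_4,y_5,y_6,y_1$. There are 27 edges in all.

\begin{lem}\label{lem:rigid}
In every embedding of $G_{10}$ in the torus, $Z$ bounds a disc that contains neither $u$
nor $w$.
\end{lem}

\begin{proof}
Contract the edge $(z_1,z_2)$ on the torus to a vertex $z$. This creates two parallel
edges from $z$ to $y_1$, and two from $z$ to $y_4$. Deleting one edge from each parallel
pair, as well as the edges of $Z$, leaves a copy $K$ of $K_{3,6}$ with partition sets
$\{u,w,z\}$ and $\{y_1,\dots,y_6\}$. It has 9 vertices and 18 edges, so at least 9 of its
faces are discs. Each of these has length at least 4, and the total length of all faces is
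36. Thus $K$ has exactly 9 faces, and each is a disc bounded by a 4-cycle.

Form a graph $L$ on $y_1,\dots,y_6$ with one edge for each face of $K$, joining the two
vertices $y_i$ on that face. The six faces around any one of $u,w,z$ give a Hamiltonian
cycle of $L$. Any two of the three faces at $y_i$ share one of $u,w,z$, so the
corresponding edges lie on a common Hamiltonian cycle. Therefore $L$ has no parallel edges.

Orient the torus. Call $y_i$ positive if its edges to $u,w,z$ occur in this
counterclockwise order, and negative otherwise. The two vertices $y_i$ on a face see the
other two vertices of that face in opposite orders. So adjacent vertices of $L$ have
opposite signs. Each edge of $Z$ lies in a face of $K$, and hence its ends are adjacent in
$L$. It follows that the signs alternate along $Z$, and every edge of $L$ joins an odd index
to an even index.

We now find the cyclic order at $z$. A deleted edge from $z$ to $y_1$ lies in a face of $K$
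that contains both of these vertices. The retained edge $(z,y_1)$ is a side of this face.
So the two parallel edges bound a disc with no vertex inside, and they are consecutive
around $z$. The same holds for the two edges from $z$ to $y_4$. On the other hand, the four
edges that came from $z_1$ form a consecutive block around $z$, as do the four that came
from $z_2$. Each parallel pair has one edge in each block, so the two pairs occupy the two
places where the blocks meet. Up to reversal, the neighbors of $z$ in $K$ therefore occur in
the order
\begin{equation*}
y_1,\ \{y_2,y_3\},\ y_4,\ \{y_5,y_6\},
\end{equation*}
where the order within braces is not yet known. Consecutive neighbors are adjacent in $L$,
so their indices have opposite parity. The order must be $y_1,y_2,\dots,y_6$.

Since $L$ has no parallel edges, only one face of $K$ contains both $y_i$ and $y_{i+1}$, and
we have just shown that this face contains $z$. The edge $(y_i,y_{i+1})$ cuts a triangle
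$zy_iy_{i+1}$ from it. These six triangles form the required disc.
\end{proof}

\begin{restate}{thm:ten}
There is a 5-connected, linklessly embeddable, toroidal graph on ten vertices that has no
linkless embedding on any torus in $S^3$.
\end{restate}

\begin{proof}
The graph $H=G_{10}-\{u,w\}$ triangulates a disc with boundary $Z$. So $G_{10}$ is toroidal
by Lemma \ref{lem:polygon}. Placing $w$ outside the disc shows that $G_{10}-u$ is planar, so
$G_{10}$ is apex and hence linklessly embeddable.

To check the connectivity, delete at most four vertices. If $u$ or $w$ remains, then all the
remaining vertices other than $z_1,z_2$ lie in one component. A remaining $z_i$ is adjacent
to this component unless its four neighbors on $Z$ were deleted, and in that case it is
joined to the component through $z_{3-i}$. If both $u$ and $w$ are deleted, then what remains
is connected because $H$, a triangulated disc whose boundary has no chord, is 3-connected.

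Now embed $G_{10}$ on a torus in $S^3$. The cycle $Z$, the edges from $u$ to $y_1,y_3,y_5$,
and the edges from $w$ to $y_2,y_4,y_6$ form a 3-spindle. By Lemma \ref{lem:rigid}, its rim
separates the torus and both poles lie on the same side. If the embedding were linkless, then
Lemma \ref{lem:spindle} would show that the torus has genus at least 2. Hence two disjoint
cycles have odd linking number.
\end{proof}

\section{Graphs of Higher Genus}

In Lemma \ref{lem:rigid}, Euler's formula determined the faces. This is no longer possible on
a surface with handles to spare. We use instead a graph with so many rims that one of them has
to separate.

Fix $g\geq1$, and put $m=2g+1$ and $n=4g$. Start with the rectangular grid whose vertices are
$v_{i,j}$, in rows $0\leq i\leq 2m$ and columns $1\leq j\leq 2mn$. For $s=0,\dots,n-1$, add an
edge from $v_{0,2ms+1}$ to $v_{0,2ms+2m}$. Let $Z_s$ be the cycle formed by this edge and the
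part of row 0 between its ends. The cycles $Z_s$ are pairwise disjoint. Finally, add two
adjacent vertices $u$ and $w$. For $1\leq i\leq 2m$, join $v_{i,1}$ to $u$ if $i$ is odd and to
$w$ if $i$ is even. Call the resulting graph $F_g$.

\begin{prop}\label{prop:grid}
The graph $F_g$ is apex and has genus at most $g$. Each $Z_s$ is the rim of an $m$-spindle in
$F_g$ with poles $u$ and $w$.
\end{prop}

\begin{proof}
Draw the grid with row 0 at the bottom and column 1 at the left, and draw the $n$ extra edges
below it. The vertices $v_{i,1}$ lie on the outer face. So $F_g-u$ is planar, and $F_g$ has
genus at most $g$ by Lemma \ref{lem:polygon}.

Fix $s$. For $1\leq i\leq 2m$, let $P_i$ begin at $v_{0,2ms+i}$, go up its column to row $i$, go
left along row $i$ to $v_{i,1}$, and end with the edge to $u$ or $w$. If $i<i'$, then the grid
vertices of $P_i$ lie below row $i'$ and to the left of column $2ms+i'$, so they are not on
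$P_{i'}$. These paths and $Z_s$ form an $m$-spindle.
\end{proof}

\begin{restate}{thm:sharp}
For every $g\geq 1$, there is a connected linklessly embeddable graph of genus $g$ that has no
linkless embedding on any closed surface of genus less than $2g$ in $S^3$.
\end{restate}

\begin{proof}
The graph $F_g$ is apex, so it is linklessly embeddable. Suppose that it is linklessly embedded
on a closed surface $\Sigma\subset S^3$ of genus $h$. We show that $h\geq 2g$.

\medskip
\noindent\textbf{Case 1:} Some $Z_s$ separates $\Sigma$.

The vertices $u$ and $w$ are adjacent, so they lie on the same side of $Z_s$. By Proposition
\ref{prop:grid} and Lemma \ref{lem:spindle}, $h\geq m-1=2g$.

\medskip
\noindent\textbf{Case 2:} No $Z_s$ separates $\Sigma$.

Form a connected multigraph $D$ with a vertex for each component of
$\Sigma\setminus\bigcup_s Z_s$ and an edge for each $Z_s$, joining the components on its two
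sides. By assumption, $D$ has no bridge. Deleting row 0 from $F_g$ leaves a connected graph,
which lies in a single component $Q$. Each $Z_s$ is joined to row 1 by an edge of the grid, so
every edge of $D$ is incident to $Q$. Every other vertex of $D$ is thus joined to $Q$ by at least
two edges, and there are at most $n/2$ such vertices. So at least $n/2=2g$ edges of $D$ lie
outside a spanning tree. The corresponding curves are disjoint and their union does not separate
$\Sigma$. Hence $h\geq 2g$.

\medskip
It remains to find the genus $g'$ of $F_g$. We know that $g'\leq g$. By Proposition
\ref{prop:rst} and Theorem \ref{thm:upper}, $F_g$ has a flat embedding on a surface of genus at
most $2g'$. The bound just proved gives $2g'\geq 2g$, so $g'=g$.
\end{proof}

\section{Remarks}

Adding trivial handles away from the graph keeps a surface standard. So Theorems \ref{thm:upper}
and \ref{thm:sharp} show that $2g$ is the least $h$ for which every connected linklessly
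embeddable graph of genus $g$ embeds linklessly on the standard surface of genus $h$. Allowing
knotted surfaces does not lower this number, and asking for flat embeddings does not raise it. In
particular, Hall's conjecture becomes true for connected graphs if the standard torus is replaced
by the standard surface of genus two, or if ``toroidal'' is replaced by ``projective planar.''

Corollary \ref{cor:genus} is also sharp. The union of $k$ copies of $K_5$ along one vertex is
apex and embeds in the surface with $k$ crosscaps, while its genus is $k$ because genus is
additive over blocks \cite{battle}.

Our proofs use no computer search. Only the statement that no counterexample has fewer than ten
vertices depends on Hall's computation \cite{hall}. We do not know how few edges a counterexample
can have. It would also be interesting to find all minor-minimal graphs that are toroidal and
linklessly embeddable but have no linkless embedding on a torus, and to learn whether Lemma
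\ref{lem:spindle} accounts for each of them.

\end{document}
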